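\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}

\begin{document}
\title[On the critical dimension]{On the critical dimension for a system of $p$-$q$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J92, 35J47, 35B53}
\keywords{Lane--Emden system, Liouville theorem, two-point maximum principle}

\begin{abstract}
We study positive solutions, not assumed radial, of the system
$$-\Delta_pu=v^\delta,\qquad -\Delta_qv=u^\mu,$$
which in general has no variational structure. For arbitrary $p,q>1$ we locate its critical dimension up to an error that tends to zero. We give an explicit number $N_*$ such that, when $N_*$ is large and $\delta$ stays in a compact subset of $(0,\infty)$, the following holds. For $N\le N_*-o(1)$ there is no solution in $\RR^N$, and the Dirichlet problem is solvable in every smooth bounded convex domain. For $N\ge N_*+o(1)$ there is a radial solution in $\RR^N$, and the Dirichlet problem in a ball has no radial solution. We also give an explicit Liouville theorem valid in every dimension.
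\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N\ge2$, $p,q>1$ and $\delta,\mu>0$. This paper concerns the system
\begin{equation}\tag{$S$}
-\Delta_pu=v^\delta,\qquad-\Delta_qv=u^\mu,\qquad u,v>0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Solutions are $C^1$ weak solutions. We write $(S_\infty)$ for the system in $\RR^N$, with no condition at infinity. We write $(S_\Omega)$ for the system in a bounded domain $\Omega$ with zero boundary values, and $(S_R)$ when $\Omega$ is a ball of radius $R$. Throughout, the system is superhomogeneous:
$$d:=\delta\mu-(p-1)(q-1)>0,\qquad\text{that is,}\qquad D:=\frac{\delta\mu}{(p-1)(q-1)}>1.$$
It is invariant under $(u,v)\mapsto(\lambda^\alpha u(\lambda x),\lambda^\beta v(\lambda x))$, where
$$\alpha=\frac{p(q-1)+\delta q}{d},\qquad\beta=\frac{q(p-1)+\mu p}{d}.$$

One expects a single threshold, with the Dirichlet problem solvable below it and $(S_\infty)$ solvable above it. For $p=q=2$ the threshold is the critical hyperbola $N=\alpha+\beta+2$; see \cite{CFM,M93} for the Dirichlet problem. The absence of nonradial entire solutions below the hyperbola is the Lane--Emden conjecture. It was proved for $N=4$ by Souplet \cite{S}, and only recently in all dimensions \cite{OAI,M26}. For the equation $-\Delta_pu=u^\delta$ the threshold is $N=p(\alpha+1)$, by a theorem of Serrin and Zou \cite{SZ}. These proofs rest on integral identities which are not available for general $(S)$.

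For general exponents, the condition
\begin{equation}\label{serrin}
N\le\max\{\delta\beta,\mu\alpha\}
\end{equation}
gives a solution of $(S_R)$ \cite{CMM} and excludes entire solutions, and even supersolutions \cite{BP}. Convex domains were considered in \cite{ACM}. Cl\'ement, Garc\'\i a-Huidobro, Guerra and Man\'asevich \cite{CGGM} went beyond \eqref{serrin} for radial solutions. They found a region of existence and a region of nonexistence for $(S_R)$, which meet when $p=q=2$. Outside the variational cases we know of no Liouville theorem for nonradial solutions beyond \eqref{serrin}.

Our purpose is to prove such a theorem for all $p,q>1$, in a range which is asymptotically optimal. We shall use \cite[Proposition 1.1]{CGGM}: \emph{if $(S_\infty)$ has no radial solution, then $(S_R)$ has a radial solution.} Its nonradial counterpart follows from the methods of \cite{ACM,PQS}; a proof is given in the appendix.

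\begin{proposition}\label{prop}
Suppose that $(S_\infty)$ has no solution. Then there is $C=C(N,p,q,\delta,\mu)$ such that every solution of $(S)$ in a domain $\Omega\ne\RR^N$ satisfies
$$u^{1/\alpha}+v^{1/\beta}+\frac{|\nabla u|}u+\frac{|\nabla v|}v\le\frac C{\operatorname{dist}(x,\partial\Omega)}.$$
Moreover, $(S_\Omega)$ has a solution in every bounded convex $C^1$ domain.
\end{proposition}

Let $N_0>\max\{\delta\beta,\mu\alpha\}$ be the unique number such that
\begin{equation}\label{N0}
\frac1{A_1}+\frac1{A_2}=\frac1\alpha+\frac1\beta,\qquad A_1=N_0-\delta\beta,\quad A_2=N_0-\mu\alpha .
\end{equation}
Put $s_k=A_1^{-k}+A_2^{-k}$, $\tilde s=\alpha^{-2}+\beta^{-2}$ and
\begin{equation}\label{Nstar}
N_*=N_0+\frac{s_3(\tilde s-s_2)}{2s_2^3}\,\log D .
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $p,q>1$ and $\kappa>1$. There is $d_0=d_0(p,q,\kappa)>0$ such that the following holds whenever $1/\kappa\le\delta\le\kappa$ and $0<d<d_0$.
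\begin{enumerate}
\item If $N\le N_*-N_0^{-1/30}$, then $(S_\infty)$ has no solution, radial or not. Consequently $(S_R)$ has a radial solution, and $(S_\Omega)$ has a solution in every bounded convex $C^1$ domain.
\item If $N\ge N_*+N_0^{-1/30}$, then $(S_R)$ has no radial solution. Consequently $(S_\infty)$ has a radial solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Here $N_0$ is comparable to $1/d$ and $N_*-N_0$ is bounded, so the smallness of $d$ means that the critical dimension is large. For given exponents the theorem decides the solvability of $(S_\infty)$ in \emph{every dimension except at most one}. It also shows that, in these dimensions, an entire solution exists only if a radial one does. By contrast, \eqref{serrin} falls short of $N_*$ by a number of dimensions proportional to $N_*$. When $(p,q)\ne(2,2)$, $d$ is small and $N$ is large, neither region of \cite{CGGM} applies.
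\end{remark}

\begin{remark}
In the three variational cases ($p=q=2$; $p=q$ and $\delta=\mu$; $\delta=\mu=1$) one has $\{A_1,A_2\}=\{\alpha,\beta\}$. Then $N_*=N_0$ equals $\alpha+\beta+2$, $p(\alpha+1)$ and $\alpha+\beta$, respectively. These are exactly the thresholds given by the Pohozaev identities.
\end{remark}

We do not settle the one remaining dimension, and we have not computed $d_0$. The next result is not optimal, but it is explicit and has no smallness assumption.

\begin{theorem}\label{explicit}
Let $N>\max\{p,q\}$. Then $(S_\infty)$ has no solution, and so the conclusions of Proposition \ref{prop} hold, in each of the following cases:
\begin{enumerate}
\item $D\le\bigl(\frac{N+3}{N-1}\bigr)^2$;
\item $(N-p)d<4(p-1)(\delta+q-1)$ and $(N-q)d<4(q-1)(\mu+p-1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a single equation, the exponent in (1) occurs in \cite{HWW}. For $p=q=2$, condition (2) reads $\alpha,\beta>(N-2)/2$, as in \cite{BM}. Consider the examples $N=4$, $p=q=1.9$ and $p=q=2.1$ of \cite{CGGM}. The open region (2) meets the line $\delta=\mu$ up to about $2.614$ and $3.416$, respectively. The existence region of \cite{CGGM} stops at about $2.43$ and $2.83$, and the Sobolev exponents are about $2.619$ and $3.421$.
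\end{remark}

To prove Theorem \ref{main}(1) we compare the distance between two level sets of a solution with the corresponding distance for a one-dimensional profile. For scalar equations this is the two-point method of Andrews, Clutterbuck and Xiong \cite{AC,AX}. The concave perturbation that we use at short distances goes back to Ishii and Lions \cite{IL}. The difficulty in $(S)$ is that $u$ and $v$ have different level sets and solve equations with different operators. We overcome it by a second maximum principle, for \emph{mixed} pairs, in which $u$ is evaluated at one point and $v$ at the other. At an extremal pair the two gradients are parallel, so the mean curvatures of the two level sets can be compared even though $p\ne q$.

Section \ref{radial} contains the construction of the profile and the proof of Theorem \ref{main}(2). The Liouville theorems are proved in Section \ref{two}, and Proposition \ref{prop} in the appendix.

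\section{A radial profile and nonexistence in the ball}\label{radial}

Write $(p_1,p_2)=(p,q)$, $(\alpha_1,\alpha_2)=(\alpha,\beta)$ and
$$k_i=(p_i-1)\alpha_i,\qquad m_i=k_i+p_i,\qquad n=N_0,\qquad \ell=\log D.$$
Then $m_1=\delta\beta$, $m_2=\mu\alpha$ and $D=m_1m_2/(k_1k_2)$. The index $j$ always stands for $3-i$.

In the proof of Theorem \ref{main}, the positive constants $c,C$ and those implied by $O$ and $\asymp$ depend only on $p,q,\kappa$, and $n$ is large. Since $\alpha\asymp\beta\asymp1/d$, equation \eqref{N0} gives
$$\alpha_i\asymp k_i\asymp m_i\asymp A_i\asymp n\asymp 1/d\asymp1/\ell,\qquad N_*=n+O(1).$$

We use an affine version of the variables of Bidaut-V\'eron and Giacomini \cite{BG}. For a decreasing radial solution, let $t=\log r$ and define $\hat a_1,\hat b_1$ by
$$-\frac{ru'}u=\alpha_1(1+\hat a_1),\qquad \frac{rv^\delta}{|u'|^{p-1}}=N-m_1-k_1\hat b_1 .$$
Define $\hat a_2,\hat b_2$ symmetrically. The system becomes
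\begin{equation}\label{ode}
\hat b_i=\hat a_i-\frac{d\hat a_i/dt}{\alpha_i(1+\hat a_i)},\qquad
\hat a_j=\frac{k_i}{m_i}\Bigl(\hat b_i+\frac{d\hat b_i/dt}{N-m_i-k_i\hat b_i}\Bigr).
\end{equation}

We construct approximate solutions by going once around this cycle. Let $\xi_+=\min_iA_i/k_i\asymp1$, and fix a constant $\xi_1\in(0,1)$ with $2\xi_1\le\xi_+$. The function
$$G(\xi)=\sum_{i=1}^2\Bigl(\frac1{A_i-k_i\xi}-\frac1{\alpha_i(1+\xi)}\Bigr),\qquad-1<\xi<\xi_+,$$
satisfies $G'\ge c/n$, and $G(0)=0$ by \eqref{N0}.

Let $I\ni0$ be an interval in $(-1,\xi_+)$ at distance at least $c$ from the endpoints. Let $F,\sigma$ be smooth functions on $I$ which, with their derivatives, are bounded independently of $n$. Let $\nu=n+O(1)$, and write $\dot f=Ff'$. Starting from $a_1(\xi)=\xi$, define $b_1,a_2,b_2,a_3$ by
\begin{equation}\label{chain}
b_i=a_i-\frac{\dot a_i}{\alpha_i(1+a_i)}-\frac\sigma{\alpha_i},\qquad
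a_{i+1}=\frac{k_i}{m_i}\Bigl(b_i+\frac{\dot b_i}{\nu-m_i-k_ib_i}\Bigr)-\frac\sigma{m_i}.
\end{equation}
In the next lemma, bounds on functions include bounds on their derivatives.

\begin{lemma}\label{expansion}
We have $a_i-\xi=O(1/n)$, $b_i-\xi=O(1/n)$ and
$$a_3-\xi=FG-\ell(\xi+\sigma)+\Delta,\qquad\Delta=O(n^{-2}).$$
Changing $\sigma$ by $O(1/n)$ changes $\Delta$ by $O(n^{-3})$. If $F-\ell\xi/G$ and $\sigma$ vanish to third order at $0$, then
\begin{equation}\label{Delta}
\Delta(0)=F(0)\,s_2\,(N_*-\nu)+O(n^{-3}).
\end{equation}
\end{lemma}

\begin{proof}
The passage from $a_1$ to $a_3$ consists of four subtractions of multiples of $\sigma$, two multiplications by $k_i/m_i=1-p_i/m_i$, and four operations $f\mapsto f+c_l(f)\dot f$. Here $c_1,\dots,c_4$ are the functions $-1/(\alpha_i(1+\xi))$ and $1/(\nu-m_i-k_i\xi)$. Each operation changes $f$ by $O(1/n)$. We have $\sum c_l=G+O(n^{-2})$, and both $\sum p_i/m_i$ and $\sum(1/\alpha_i+1/m_i)$ equal $\ell+O(n^{-2})$. This proves everything except \eqref{Delta}.

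If $h=O(1/n)$, then
$$c_l(\xi+h)\,F\,(1+h')=c_lF+F(c_lh)'+O(n^{-3}).$$
We evaluate at $\xi=0$, where $\sum c_l=s_2(n-\nu)+O(n^{-3})$. The second order terms containing $\sigma$ vanish there. The term coupling $c_l$ with $k_i/m_i$ is $-(p_i/m_i)c_lF$, whichever operation comes first, and these terms add up to $O(n^{-3})$. With $Q=\sum c_l^2$, the remaining second order terms add up to
$$F\Bigl(F\sum_{l<l'}c_lc_{l'}\Bigr)'=-\tfrac12F(FQ)'+O(n^{-3}).$$
Hence $\Delta(0)=F(0)\bigl[s_2(n-\nu)-\frac12(FQ)'(0)\bigr]+O(n^{-3})$.

Using \eqref{N0} and $k_i=n-A_i+O(1)$, we find at $\xi=0$
\begin{align*}
G'&=ns_2+O(n^{-2}),&\tfrac12G''&=n^2s_3-2ns_2+O(n^{-2}),\\
Q&=s_2+\tilde s+O(n^{-3}),&\tfrac12Q'&=ns_3-s_2-\tilde s+O(n^{-3}).
\end{align*}
Since $F=\ell/G'$ and $F'/F=-G''/(2G')$ at $0$, it follows that
$$(FQ)'(0)=\ell s_3(s_2-\tilde s)/s_2^2+O(n^{-3}).$$
With \eqref{Nstar} this gives \eqref{Delta}.
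\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
In $G$ and in \eqref{chain}, replace the function $1/(1+\xi)$ by a smooth positive nonincreasing function on $\RR$ which equals it for $\xi\ge-1/2$ and does not exceed it for $\xi>-1$. Lemma \ref{expansion} then holds on $I=[-2,\xi_1]$, with the same proof. Take
$$\sigma=0,\qquad F=\frac{\ell\xi}{G}\Bigl(1-\frac{\xi^3}{\xi_1^3}\Bigr),\qquad\nu=N_*+n^{-1/30}\le N .$$
Then $F>0$ on $[-2,\xi_1)$ and $\dot a_i,\dot b_i\ge0$. Moreover
\begin{equation}\label{strict}
a_3-a_1\le-c\,\xi^4/n+C|\xi|n^{-2}-c\,n^{-2-1/30}<0,
\end{equation}
because the first two terms add up to at most $Cn^{-7/3}$. We regard $a_i,b_i$ as functions of $t\ge0$ through $d\xi/dt=F(\xi)$, $\xi(0)=-2$.

Suppose that $(S_R)$ has a radial solution. By scaling we may take $R=1$. As $u,v$ decrease, $\hat a_i>-1$ and $N-m_i-k_i\hat b_i<N$, so that $\hat b_i>-3/2$. As $t\uparrow0$ we have $\hat a_i\to\infty$ and $\hat b_i\to(N-m_i)/k_i>3\xi_1/2$. For $s<0$ consider the inequalities
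$$a_i(t-s)<\hat a_i(t),\qquad b_i(t-s)<\hat b_i(t)\qquad(s\le t<0,\ i=1,2).$$
They hold at $t=s$, and also for $t$ near $0$, uniformly in $s$. They fail for very negative $s$, because $\hat a_1$ takes negative values while $a_1(+\infty)=\xi_1>0$. Decreasing $s$ from $0$, we therefore reach a first contact at an interior point. There the two functions in contact have equal derivatives.

If $\hat a_i=a_i$ at that point, \eqref{ode} and \eqref{chain} give $\hat b_i\le b_i$, hence $\hat b_i=b_i$. If $\hat b_i=b_i$, they give $\hat a_j\le a_{i+1}$, since $N\ge\nu$. Going around the cycle, we arrive at $\hat a_1\le a_3$. This contradicts \eqref{strict} and $a_1\le\hat a_1$.
\end{proof}

For the Liouville theorem we need a profile whose error has the opposite sign. Given constants $\Lambda_i>0$ and functions $\Phi_1,\Phi_2,\rho$ with $\Phi_i',\rho>0$, put
\begin{equation}\label{EK}
E_i=k_i\Phi_i'-(p_i-1)\Bigl(\log\frac{\Phi_i'}\rho\Bigr)',\qquad
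K_i=\Lambda_i\rho^{p_i}(\Phi_i')^{1-p_i}e^{k_i\Phi_i-m_i\Phi_j}.
\end{equation}

\begin{lemma}\label{model}
Fix $\eta,T>0$, and allow constants to depend on them. For large $n$ there are $\Lambda_i=A_i+O(1)$ and smooth functions $\Phi_1,\Phi_2,\rho$ on $\RR$ with the following properties.
\begin{enumerate}
\item[(a)] $\Phi_i(0)=0$ and $\rho(0)=1$. With constants independent of $T$, we have $\Phi_i'\asymp1$, $|\rho'|\le C\rho$, and $\rho(t)\le Ce^{-t/2}$ for $t\ge0$.
\item[(b)] $\Phi_1-\Phi_2=O(1/n)$ on $\RR$. On $(-\infty,T+1]$ the functions $\Phi_i''$ and $\rho''/\rho$ are bounded, $E_i\asymp K_i\asymp n$, $|E_i'|+|K_i'|\le Cn$, and
\begin{equation}\label{key}
E_i+K_i=N_*-1+O(1/n),\qquad\rho'\le(1+Cn^{-4/3})\rho .
\end{equation}
\item[(c)] Let $S(t)=\int_{-\infty}^t\rho$. Then $e^{\Phi_i}\asymp\rho\asymp S$ for $t\le0$, and $e^{\Phi_i}\le\eta S$ near $-\infty$.
\end{enumerate}
\end{lemma}

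\begin{proof}
Let $\xi_-\in(-1,0)$ be a constant, chosen below. Fix a smooth function $\sigma_0$ with $\sigma_0=\xi^4/|\xi_-|^3$ for $\xi\le0$, $\sigma_0\ge\xi^4$ everywhere, and $\sigma_0\ge2$ for $\xi\ge\xi_1$. Put $F=\ell(\xi+\sigma_0)/G$. This function is positive on $(\xi_-,\xi_+)$, has a simple zero at $\xi_-$, and is at most $C(\xi_+-\xi)$. Let $\xi(t)$ solve $d\xi/dt=F(\xi)$, $\xi(0)=0$. Then
\begin{equation}\label{integrable}
\int_{-\infty}^{T+2}(\xi-\xi_-)\,dt\le C .
\end{equation}

Apply Lemma \ref{expansion} on $[\xi_-,\xi(T+2)]$ with $\nu=N_*$ and $\sigma=\sigma_0$, and call the remainder $\Delta_0$. At $\xi_-$ we have $F=0$ and $\sigma_0=-\xi_-$. There \eqref{chain} gives $a_2=a_3=\xi_-$ exactly, so $\Delta_0(\xi_-)=0$. Now apply the lemma again with $\sigma=\sigma_0+\Delta_0/\ell$. We obtain
\begin{equation}\label{closing}
|a_2-\xi|+|\sigma-\sigma_0|\le C(\xi-\xi_-)/n,\qquad|a_3-a_1|\le C(\xi-\xi_-)/n^3 .
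\end{equation}
By \eqref{Delta}, also $\sigma\ge\xi^4-C|\xi|/n-Cn^{-2}\ge-Cn^{-4/3}$.

Define $\Phi_i$ and $\rho$ by $\Phi_i(0)=0$, $\rho(0)=1$ and
$$\Phi_i'=1+a_i(\xi(t)),\qquad\rho'/\rho=1-\sigma(\xi(t)).$$
For $t\ge T+1$ we multiply the corrections $a_2-\xi$ and $\sigma-\sigma_0$ by a cutoff which vanishes for $t\ge T+2$. This gives (a), the bound on $\Phi_1-\Phi_2$, and the second part of \eqref{key}.

Let $Z_i=N_*-m_i-k_ib_i$. For $t\le T+1$, \eqref{chain} yields
\begin{gather*}
E_i=m_i-1+k_ib_i=N_*-1-Z_i,\\
(\log K_i)'=k_ib_i-\sigma-m_ia_j,\qquad(\log Z_i)'=k_ib_i-\sigma-m_ia_{i+1},
\end{gather*}
with derivatives taken in $t$. Choose $\Lambda_i$ so that $K_i(0)=Z_i(0)$. Then $K_1=Z_1$, and $K_2=Z_2(1+O(n^{-2}))$ by \eqref{integrable} and \eqref{closing}. This proves (b).

Finally $(\Phi_i-\log\rho)'=a_i+\sigma$, and $(\xi+\sigma_0)\,dt=G\,d\xi/\ell$. So for $t\le0$
$$\Phi_i-\log\rho=\frac1\ell\int_{\xi(t)}^0|G|\,d\xi+O(1/n)\le-\vartheta\log(1+\xi_-)+O(1/n),$$
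where $\vartheta=(1/\alpha+1/\beta)/\ell$. Since $\ell=\sum p_i/k_i+O(n^{-2})$, we have $\vartheta\le1-c$. Also $\rho/S\to1+\xi_-$ as $t\to-\infty$. Hence $e^{\Phi_i}/S\le2(1+\xi_-)^c$ near $-\infty$, and (c) holds if $\xi_-$ is close enough to $-1$.
\end{proof}

\section{A two-point inequality and proof of the Liouville theorems}\label{two}

We use the weak comparison principle and the interior $C^{1,\gamma}$ estimates \cite{T}. By Schauder theory, each component of a solution is $C^2$ wherever its gradient does not vanish. Lemma \ref{doubling} in the appendix shows that if $(S_\infty)$ has a solution, then it has one such that
\begin{equation}\label{bounded}
u,\quad v,\quad\frac{|\nabla u|}u,\quad\frac{|\nabla v|}v,\quad\frac{v^\delta}{u^{p-1}},\quad\frac{u^\mu}{v^{q-1}}\qquad\text{are bounded in }\RR^N.
\end{equation}
In that case $N>\max\{p,q\}$, since positive $p$-superharmonic functions on $\RR^N$ are constant when $p\ge N$. We write $H_f=\operatorname{div}(\nabla f/|\nabla f|)$ for the mean curvature of the level sets of $f$.

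\begin{lemma}\label{touch}
Let $f,g$ be $C^1$ functions which are $C^2$ where their gradients do not vanish. Let $\DD(a,b)$ be smooth, with $\DD_a<0<\DD_b$. Suppose that $|x'-y'|-\DD(f(x'),g(y'))$ has a local minimum at $(x,y)$, $x\ne y$. Then, with $e=(y-x)/|y-x|$,
\begin{equation}\label{jets}
\nabla f(x)=-\frac e{\DD_a},\quad\nabla g(y)=\frac e{\DD_b},\quad f_{ee}(x)\ge-\frac{\DD_{aa}}{\DD_a^3},\quad g_{ee}(y)\le-\frac{\DD_{bb}}{\DD_b^3}.
\end{equation}
If $H_g(y)\ge H^+>0$ and $H_f(x)\le H^-$, then $H^->H^+$ and
\begin{equation}\label{riccati}
|x-y|\le(N-1)\Bigl(\frac1{H^+}-\frac1{H^-}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first order conditions, and the second order conditions along $e$, give \eqref{jets}. Now move $x$ by $sAe'$ and $y$ by $sBe'$, and sum the second order conditions over an orthonormal basis of vectors $e'\perp e$. This gives
$$B^2H^+-A^2H^-\le(N-1)(B-A)^2/|x-y|\qquad\text{for all }A,B.$$
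Taking $A=1$ and $B\downarrow1$ shows that $H^->H^+$. The choice $B=1/H^+$, $A=1/H^-$ gives \eqref{riccati}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $N\le N_*$ and that $(S_\infty)$ has a solution satisfying \eqref{bounded}. We shall prove that
\begin{equation}\label{goal}
N_*-N\le Cn^{-0.04}\log^5n,
\end{equation}
which is less than $n^{-1/30}$ for large $n$. Four constants $\eta,T_0,c_0,T$ appear below. They are fixed in this order and depend only on $p,q,\kappa$; after that $n$ is taken large.

\smallskip
\emph{Step 1. Changes of unknowns.} Let $\Lambda_i$ be as in Lemma \ref{model}. Since $d\ne0$, suitable constant multiples of $u,v$ have the form $e^{-\alpha_1\varphi_1},e^{-\alpha_2\varphi_2}$, where
\begin{equation}\label{phi}
-\Delta_{p_i}e^{-\alpha_i\varphi_i}=\alpha_i^{p_i-1}\Lambda_ie^{-m_i\varphi_j}.
\end{equation}
The $\varphi_i$ are Lipschitz and bounded below. The functions $\varphi_i^\lambda(x)=\varphi_i(\lambda x)-\log\lambda$ also solve \eqref{phi}.

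If $w>0$ is $p$-superharmonic in $\RR^N$ and $-\Delta_pw\ge f=\text{const}$ on a ball of radius $r$, comparison with radial solutions gives $w^{p-1}\ge(p-1)^{p-1}N^{-p}fr^p$ on that ball. Hence, on any ball of radius $r$,
\begin{equation}\label{potential}
\varphi_j\le s\quad\Longrightarrow\quad k_i\varphi_i\le m_is-p_i\log r+C_0,
\end{equation}
with $C_0=C_0(p,q,\kappa)>0$. We fix $\eta=e^{-C_0}/4$.

We use two triples $(\Phi_1,\Phi_2,\rho)$, which we call gauges. The \emph{inner gauge} is given by Lemma \ref{model}. The \emph{outer gauge} is
$$\Phi_i(t)=t,\qquad\rho(t)=c_0t^{-h}\quad(t\ge1),\qquad h=18\max\{p,q\},\quad 0<c_0\le1 .$$
In either gauge put
$$t_i=\Phi_i^{-1}(\varphi_i),\qquad\gamma_i=\rho(t_i)|\nabla t_i|,\qquad z_i=m_i\bigl(\Phi_j(t_i)-\Phi_j(t_j)\bigr).$$
Let $H_i=H_{\varphi_i}$, and let $\partial$ denote the derivative in the direction of $\nabla\varphi_i$. Where $\nabla\varphi_i\ne0$, equation \eqref{phi} reads
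$$H_i+(p_i-1)\,\partial\log|\nabla\varphi_i|=k_i|\nabla\varphi_i|+\Lambda_i|\nabla\varphi_i|^{1-p_i}e^{k_i\varphi_i-m_i\varphi_j}.$$
With the notation \eqref{EK}, this is the same as
\begin{gather*}
\rho(t_i)\bigl(H_i+(p_i-1)\,\partial\log\gamma_i\bigr)=\HH_i(t_i,\gamma_i,z_i),\\
\HH_i(t,\gamma,z):=E_i(t)\gamma+K_i(t)\gamma^{1-p_i}e^z .
\end{gather*}
Suppose that Lemma \ref{touch} applies with $f=t_l$ and $g=t_{l'}$, where $l,l'\in\{1,2\}$. Put $a=t_l(x)$, $b=t_{l'}(y)$ and
$$\gamma^-(a,b)=-\rho(a)/\DD_a,\qquad\gamma^+(a,b)=\rho(b)/\DD_b .$$
Then \eqref{jets} gives
\begin{equation}\label{contact}
\begin{aligned}
\rho(b)H_{l'}(y)&\ge\HH_{l'}(b,\gamma^+,z_{l'}(y))-(p_{l'}-1)\,\partial_b\gamma^+,\\
\rho(a)H_l(x)&\le\HH_l(a,\gamma^-,z_l(x))-(p_l-1)\,\partial_a\gamma^- .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2. The two-point inequality.} Let $L=n^{-0.52}$ and $\iota=n^{-0.04}$. For $\tau=b-a\in(0,2L]$ define
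$$\DD(a,b)=\zeta(\tau)\int_a^b\rho,\qquad\zeta(\tau)=\frac{e^{-\iota\tau^2}}{1+\iota L^{5/2}\tau^{-1/2}} .$$
Then $\tau\zeta'/\zeta=\omega-2\iota\tau^2$, where
$$\omega(\tau)=\frac12\Bigl(1+\frac{\tau^{1/2}}{\iota L^{5/2}}\Bigr)^{-1},\qquad0\le-\tau\omega'\le\frac\omega2 .$$
We also put $\theta=\omega+\iota/n$. Differentiation gives
$$1/\gamma^\pm=\zeta\,\bigl(1+(\omega-2\iota\tau^2)r^\pm\bigr),$$
where $r^+$ and $r^-$ are the mean of $\rho$ over $[a,b]$ divided by $\rho(b)$ and by $\rho(a)$, respectively. Both are $1+O(\tau)$ and have bounded first derivatives. It follows that
\begin{gather}
\tfrac12\le\tau\DD_b/\DD\le2,\qquad\gamma^\pm\asymp1/\zeta\ge1,\qquad\gamma^+/\gamma^-=1+O(\tau\theta),\label{D1}\\
-\frac{\partial_b\gamma^+}{\gamma^+}\ge\frac\omega{4\tau}-8\iota\tau,\qquad\frac{\partial_a\gamma^-}{\gamma^-}\ge\frac\omega{4\tau}-8\iota\tau .\label{D2}
\end{gather}

We call a solution of \eqref{phi} \emph{admissible} if, in both gauges and for $i=1,2$,
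\begin{equation}\label{adm}
|x-y|\ge\DD(t_i(x),t_i(y))\qquad\text{whenever }0<t_i(y)-t_i(x)<2L .
\end{equation}
In the outer gauge this is required only if $t_i(x)>1$. By the intermediate value theorem, \eqref{adm} implies
\begin{equation}\label{ivt}
|x-y|\le\DD(t_i(x),t_i(x)+\tau),\ \ \tau<2L\quad\Longrightarrow\quad t_i(y)\le t_i(x)+\tau .
\end{equation}

Admissible solutions have two further properties. The first is
\begin{equation}\label{close}
|\varphi_1-\varphi_2|\le\frac Cn\bigl(\log n+\min\{\varphi_1^+,\varphi_2^+\}\bigr).
\end{equation}
Indeed, \eqref{ivt} in the inner gauge, with $\tau=1/n$, gives $\varphi_j\le\varphi_j(x)+C/n$ on a ball about $x$ of radius $c\rho(t_j(x))/n$. By \eqref{potential} and Lemma \ref{model}, at $x$
$$k_i(\varphi_i-\varphi_j)\le p_i\bigl(\varphi_j-\log\rho(t_j)\bigr)+C\log n\le C(\varphi_j^++\log n).$$
In particular, in the inner gauge $|t_1-t_2|\le C\log n/n$ wherever $\min\{t_1,t_2\}\le T+1$.

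The second property is that $|x-y|>\DD(a,b)$, where $a=t_i(x)$, $b=t_i(y)$ and $0<\tau\le2L$, in each of these cases:
\begin{equation}\label{excluded}
\tau\ge L;\qquad\text{outer gauge and }1\le a\le T_0;\qquad\text{inner gauge and }a\ge T .
\end{equation}
In the first case, split the segment $[x,y]$ at a point of level $(a+b)/2$, and note that $\zeta(\tau/2)>\zeta(\tau)$ for $\tau\ge L$. In the other two cases, the increment of $t_i$ in the \emph{other} gauge is at least $c\tau$. So that gauge gives $|x-y|\ge c\,\tau\zeta(\tau)\tilde\rho$, where $\tilde\rho$ is its value of $\rho$ at $x$. It therefore suffices that $\tilde\rho/\rho(a)$ exceed a fixed constant. By Lemma \ref{model}(a), we achieve this by choosing $c_0$ small, given $T_0$, and then $T$ large.

\smallskip
\emph{Step 3. A contact pair.} For small $\lambda$, the functions $\varphi_i^\lambda$ are large and have small gradients, so $\varphi^\lambda$ is admissible.

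Suppose that $\varphi^\lambda$ were admissible for every $\lambda$. In the inner gauge, adding up \eqref{adm} over increments of size $L$ along a segment gives
$$|y|\ge\zeta(L)\bigl(S(t_i(y)-L)-S(t_i(0))\bigr).$$
Apply this to $\varphi^\lambda$ at the point $y/\lambda$, with $\lambda$ large. Lemma \ref{model}(c) then gives $e^{\varphi_i(y)}\le3\eta|y|+Ce^{\varphi_i(0)}$ for all $y$. On the other hand, \eqref{potential} with $s=\max_i\max_{|y|\le r}\varphi_i$ gives $e^s\ge e^{-C_0}r=4\eta r$. This is a contradiction for large $r$.

Hence there are $\lambda_k\to\lambda_*\in(0,\infty)$ such that $\varphi^{\lambda_*}$ is admissible and $\varphi^{\lambda_k}$ violates \eqref{adm} at some pair $(x_k,y_k)$. Since the $\varphi_i$ are Lipschitz, $\rho(a)\zeta(\tau)$ is bounded away from zero along these pairs. Now $a$ is bounded below, $\rho(+\infty)=0$ and $\zeta(0+)=0$. So $a$ is bounded and $\tau$ stays away from zero.

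Translate $x_k$ to the origin and pass to a limit, using \eqref{close} and \eqref{excluded}. We obtain an admissible solution, an index $i$ and points $x_0,y_0$ such that, in one of the gauges,
$$|x_0-y_0|=\DD(a_0,b_0),\qquad a_0=t_i(x_0),\quad b_0=t_i(y_0),\quad0<\tau=b_0-a_0<L .$$
Here $a_0>T_0$ if the gauge is the outer one, and $a_0<T$ if it is the inner one. Inequalities \eqref{riccati} and \eqref{contact} apply at this pair. From now on $\tau,\omega,\theta$ refer to it. We also write $\tau'=t_j(y_0)-t_j(x_0)$.

\smallskip
\emph{Step 4. The gauge is the inner one.} Suppose it is the outer one, and let
$$J=K_i(t_i)\gamma_i^{-p_i}e^{z_i}=\Lambda_ie^{z_i-p_it_i}|\nabla t_i|^{-p_i}.$$
The function $E_i=k_i-(p_i-1)h/t$ is increasing and comparable to $n$. Since $\rho$ decreases, $\DD_b\le|\DD_a|$. So \eqref{contact} and \eqref{D2} give
$$\DD_bH_i(y_0)\ge E_i(a_0)+J(y_0)-C\tau,\qquad\DD_bH_i(x_0)\le E_i(a_0)+J(x_0)+C\tau .$$
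As $|x_0-y_0|\ge\tau\DD_b/2$, inequality \eqref{riccati} yields
\begin{equation}\label{J}
J(x_0)-J(y_0)\ge cn\tau .
\end{equation}
If $T_0\ge h$, then $\DD_b/|\DD_a|\ge e^{-2\tau}$, and therefore
$$\log\bigl(J(y_0)/J(x_0)\bigr)\ge-3p_i\tau+m_i(\tau-\tau').$$

Put $z=z_i(x_0)$ and $a'=t_j(x_0)=a_0-z/m_i$. By \eqref{close}, $z/(m_ia_0)=o(1)$. Thus
$$\log\frac{\DD(a',a'+\tau)}{\DD(a_0,b_0)}=(1+o(1))\frac{hz}{m_ia_0}.$$
From \eqref{ivt} for $t_j$ and the first part of \eqref{D1} we get
$$m_i(\tau-\tau')\ge\frac{hz\tau}{3a_0}\quad\text{if }z\ge0,\qquad m_i(\tau-\tau')\ge-\frac{3h|z|\tau}{a_0}\quad\text{if }z<0 .$$
If $z\ge a_0/2$, then $J(y_0)\ge J(x_0)$ by the choice of $h$, contrary to \eqref{J}. If $z<a_0/2$, we use $J(x_0)\le Cne^{z-a_0}$ and find
$$J(x_0)-J(y_0)\le Cne^{z-a_0}(1+z^-)\tau\le Cne^{-a_0/2}\tau .$$
The constants here and in \eqref{J} do not depend on $T_0,c_0,T$. So this contradicts \eqref{J} once $T_0$ is fixed large enough.

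\smallskip
\emph{Step 5. We have $\tau\ge n^{-0.95}$.} Suppose not. Then
$$\omega/\tau^2\ge\tfrac14\min\{\tau^{-2},\iota(L/\tau)^{5/2}\}\ge n^{1.03}.$$
Since $|t_j(x_0)-a_0|\le C\log n/n$, \eqref{ivt} and \eqref{D1} give $\tau'\le\tau(1+C\log n/n)$. Hence $z_i(y_0)\ge z_i(x_0)-C\tau\log n$. By \eqref{contact}--\eqref{D2} and Lemma \ref{model}(b), we may take in \eqref{riccati}
$$H^-=\frac{\HH_i(a_0,\gamma^-,z_i(x_0))}{\rho(a_0)},\qquad H^+=(1-\epsilon)H^-+\Gamma,$$
where $\epsilon=C\tau\log n$ and $\Gamma=cn^{1.03}\tau/(\rho(a_0)\zeta(\tau))$. As $H^->H^+$, we have $H^->\Gamma/\epsilon$. Therefore
$$|x_0-y_0|\le\frac{2N\epsilon}{H^-}\le\frac{2N\epsilon^2}\Gamma\le Cn^{-0.03}(\log n)^2\,\rho(a_0)\zeta(\tau)\tau .$$
This is impossible, since $|x_0-y_0|\asymp\rho(a_0)\zeta(\tau)\tau$.

\smallskip
\emph{Step 6. Mixed pairs.} By Step 5, $\theta\le n^{-0.8}$ and $n\tau\theta\ge\iota\tau\ge1/n$. Let $\bar\rho=\rho(a_0)$ and $\gamma_0^\pm=\gamma^\pm(a_0,b_0)$, so that
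$$\gamma_0^\pm=1+O(\theta),\qquad\gamma_0^+-\gamma_0^-=O(\tau\theta).$$
Adding a constant $\chi$ to $\Phi_j$ multiplies $K_i$ by $e^{-m_i\chi}$ and $K_j$ by $e^{k_j\chi}$. By \eqref{key}, there is $\chi=O(\theta/n)$ such that, after this change,
$$\HH_1(a_0,\gamma_0^-,0)=\HH_2(a_0,\gamma_0^-,0)=:\HH_0=(N_*-1)(1+O(\theta)).$$
We make this change, and redefine $t_j,z_1,z_2$ accordingly. By Lemma \ref{model}(b),
\begin{equation}\label{H0}
\HH_l(t,\gamma_0^\pm,0)=\HH_0+O(n\tau\theta)\qquad(l=1,2,\ \ |t-a_0|\le2\tau).
\end{equation}
Inequality \eqref{adm} for $t_i$ is unchanged. For $t_j$, at levels near $a_0$, it still holds up to a factor $1+O(\theta/n)$.

Let $\mathcal Q_r$ be the square $|a-a_0|,|b-b_0|\le r$. With $M=n/\log^2n$, put
\begin{gather*}
\DD^0(a,b)=\DD(a_0,b_0)+\frac{S(b)-S(b_0)}{\gamma_0^+}-\frac{S(a)-S(a_0)}{\gamma_0^-},\\
\psi(a,b)=\bar\rho\,\tau\theta\,\frac{\log^5n}n\bigl(\cosh M(a-a_0)+\cosh M(b-b_0)\bigr).
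\end{gather*}
The function $\DD-\DD^0$ vanishes at $(a_0,b_0)$ together with its gradient. Its Hessian is at least $-C\bar\rho\,n\tau\theta$ on $\mathcal Q_{\tau/3}$. To see this, note that $\DD-(S(b)-S(a))$ is the mean of $\rho$ over $[a,b]$ times $f(b-a)$, where $f(s)=s(\zeta(s)-1)$. For $s\asymp\tau$ we have $f=O(\tau\theta)$, $f'=O(\theta)$ and $f''\ge-C\iota\tau\ge-Cn\tau\theta$. Also, $\DD^0-(S(b)-S(a))$ has Hessian $O(\bar\rho\theta)$, and $n\tau\ge1$.

Consequently, for $l=1,2$ and $(a,b)=(t_l(x),t_l(y))\in\mathcal Q_{\tau/3}$,
\begin{equation}\label{same}
\DD^0(a,b)-|x-y|\le C\bar\rho\,\tau\theta\Bigl(\frac1n+n|(a,b)-(a_0,b_0)|^2\Bigr)\le\min\Bigl\{\frac{C\psi(a,b)}{\log n},\frac{\bar\rho}n\Bigr\}.
\end{equation}
We claim that for $l\ne l'$ and $(a,b)=(t_l(x),t_{l'}(y))\in\mathcal Q_{\tau/4}$,
\begin{equation}\label{mixed}
\DD^0(a,b)-|x-y|\le\psi(a,b).
\end{equation}

Write the left side as $\bar\rho w$. By \eqref{close} and \eqref{same}, $w\le C\log n/n$. Suppose that $\bar\rho w-\psi$ has a positive supremum. After passing to a limit of translates, which is again admissible, we may assume that it is attained at a pair $(x,y)$. Since $M\tau\ge n^{0.04}$, we have $\psi\ge\bar\rho$ on $\partial\mathcal Q_{\tau/4}$, so $(a,b)$ is an interior point. Moreover
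\begin{equation}\label{distance}
|x-y|=S(b)-S(a)-\bar\rho w+O(\bar\rho\tau\theta)>0 .
\end{equation}

Now compare $\bar\rho w>\psi$ with \eqref{same}, first for $t_l$ and then for $t_{l'}$, at the same pair. The value of $\psi$ changes by a factor $1+o(1)$, because $M|t_1-t_2|=o(1)$. We obtain $t_{l'}-t_l\ge cw$ at both $y$ and $x$, that is,
$$z_{l'}(y)\ge cnw,\qquad z_l(x)\le-cnw .$$
Apply \eqref{contact} with $\DD^0-\psi$ in place of $\DD$. For this function $\gamma^\pm=\gamma_0^\pm+O(Mw)$, and the derivatives of $\gamma^\pm$ are $O(M^2w)$. Put $W=\min\{nw,1\}$. Since $\tau\theta\log^5n\le nw\le C\log n$, both $\tau\theta$ and $Mw$ are $o(W)$. So \eqref{H0} gives
$$\rho(b)H_{l'}(y)\ge\HH_0(1+cW),\qquad\rho(a)H_l(x)\le\HH_0 .$$
Use \eqref{riccati}, the assumption $N\le N_*$, the second part of \eqref{key}, and $n^{-4/3}\le\theta$. We get
$$|x-y|\le S(b)-S(a)+C\bar\rho\tau\theta-c\bar\rho W .$$
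This contradicts \eqref{distance}, and \eqref{mixed} is proved.

\smallskip
\emph{Step 7. Conclusion.} Apply \eqref{mixed} to $(x_0,y_0)$, with $(l,l')=(i,j)$ and with $(l,l')=(j,i)$. This is allowed by \eqref{close}. It shows that $t_j(y_0)-b_0$ and $a_0-t_j(x_0)$ are at most $C\tau\theta\log^5n/n$. Hence
$$z_i(y_0)\ge-C\tau\theta\log^5n,\qquad z_i(x_0)\le C\tau\theta\log^5n .$$
We return to the contact of Step 3. By \eqref{contact}, \eqref{D2} and \eqref{H0},
\begin{align*}
\rho(b_0)H_i(y_0)&\ge\HH_0-Cn\tau\theta\log^5n+c\,\omega/\tau,\\
\rho(a_0)H_i(x_0)&\le\HH_0+Cn\tau\theta\log^5n .
\end{align*}
All the corrections are $o(n)$. We insert these bounds in \eqref{riccati} and use
\begin{gather*}
|x_0-y_0|=(1+O(\theta))(S(b_0)-S(a_0)),\\
\rho(b_0)-\rho(a_0)\le(1+C\theta)(S(b_0)-S(a_0)).
\end{gather*}
The result is
$$\frac{N_*-1}{N-1}\le1+C\Bigl(\omega+\frac\iota n\Bigr)\log^5n-\frac{c\,\omega}{n\tau^2}.$$
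Since $n\tau^2\le nL^2=n^{-0.04}$, the last term absorbs $C\omega\log^5n$. Thus $N_*-N\le C\iota\log^5n$, which is \eqref{goal}.
\end{proof}

The explicit theorem needs neither a profile nor mixed pairs.

\begin{proof}[Proof of Theorem \ref{explicit}]
There are numbers $\sigma_i\ge1$ and $W_i>(N-1)\sigma_i-(p_i-1)/\sigma_i$ such that
\begin{equation}\label{W}
\frac{\delta W_2}{q-1}\le W_1+4\sigma_1,\qquad\frac{\mu W_1}{p-1}\le W_2+4\sigma_2 .
\end{equation}
In case (1), take $W_i=(N-1)\sigma_i$ with $\sigma_2/\sigma_1=\frac{(q-1)(N+3)}{\delta(N-1)}$. In case (2), take $\sigma_i=1$, $W_1=4(p-1)(\delta+q-1)/d$ and $W_2=4(q-1)(\mu+p-1)/d$. Fix $\gamma<1$ such that
\begin{equation}\label{gW}
\gamma W_i>(N-1)\sigma_i-(p_i-1)/\sigma_i\ \ (\ge N-p_i).
\end{equation}

Suppose that $(u,v)$ is a solution satisfying \eqref{bounded}. Put $f_1=-\log u$, $f_2=-\log v$ and $\Theta_\lambda(r)=\operatorname{arcsinh}((\lambda r)^\gamma)$. Consider the inequalities
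\begin{equation}\label{modulus}
f_i(y)-f_i(x)\le\frac{W_i}{p_i-1}\,\Theta_\lambda(r),\qquad r=|x-y|,\quad i=1,2 .
\end{equation}
The left side is at most $Cr$. By comparison with the fundamental solution it is also at most $C+\frac{N-p_i}{p_i-1}\log^+r$. So \eqref{modulus} holds for large $\lambda$. The infimum $\lambda_*$ of such $\lambda$ is positive, since $u$ is not constant.

The same two bounds show that, as $\lambda\uparrow\lambda_*$, the pairs violating \eqref{modulus} have $r$ in a compact subset of $(0,\infty)$. Translate them, normalize $u$ and $v$ to be $1$ at the origin, and pass to a limit. We obtain positive functions which solve $(S)$ with nonnegative constants in front of the right-hand sides. They satisfy \eqref{modulus} with $\lambda=\lambda_*$, with equality at some pair $x\ne y$, say for $i=1$.

Write $f=f_1$, $\Theta=\Theta_{\lambda_*}(r)$, $g=W_1\Theta/(p-1)$ and $e=(y-x)/r$. Then $\nabla f(x)=\nabla f(y)=g'e$. At both points
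$$\Delta f+(p-2)f_{ee}=(p-1)g'^2+V,$$
where $V$ is a fixed nonnegative multiple of $v^\delta/u^{p-1}$. By \eqref{modulus} for $f_2$ and by \eqref{W}, $V(y)\ge\exp(-4\sigma_1\Theta)V(x)$. Thus $B^2V(y)\ge A^2V(x)$ for $B=1/A=\exp(\sigma_1\Theta)$.

We use the second order conditions in the direction $(-Ae,Be)$, with weight $p-1$, and in the directions $(Ae',Be')$, $e'\perp e$. They give
$$(B^2-A^2)(p-1)g'^2\le(p-1)(A+B)^2g''+(N-1)(B-A)^2g'/r .$$
Now $(p-1)rg'=\gamma W_1\tanh\Theta$ and $rg''/g'\le-\tanh^2\Theta$. So this inequality implies
$$\gamma W_1\le(N-1)z-\frac{p-1}z,\qquad z=\frac{\tanh\sigma_1\Theta}{\tanh\Theta}\le\sigma_1,$$
contrary to \eqref{gW}.
\end{proof}

\section{Appendix}

For positive solutions of $-\Delta_pu=c_1v^\delta$, $-\Delta_qv=c_2u^\mu$ with constants $c_1,c_2\ge0$, let
$$\mathcal M=\frac{|\nabla u|}u+\frac{|\nabla v|}v+\Bigl(\frac{c_1v^\delta}{u^{p-1}}\Bigr)^{1/p}+\Bigl(\frac{c_2u^\mu}{v^{q-1}}\Bigr)^{1/q}.$$
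This quantity scales like an inverse length. It is unchanged when $u$ and $v$ are multiplied by constants and the $c_i$ are adjusted accordingly. If $c_1=c_2=1$, the identity $u^d=(v^\delta/u^{p-1})^{q-1}(u^\mu/v^{q-1})^\delta$ gives $u\le\mathcal M^\alpha$. Similarly $v\le\mathcal M^\beta$.

\begin{lemma}\label{doubling}
Either there is $C=C(N,p,q,\delta,\mu)$ such that $\mathcal M\le C/\operatorname{dist}(x,\partial\Omega)$ for every solution of $(S)$ in every domain $\Omega\ne\RR^N$, or $(S_\infty)$ has a solution satisfying \eqref{bounded}. In the first case $(S_\infty)$ has no solution.
\end{lemma}

\begin{proof}
The last statement follows by taking $\Omega$ to be a large ball. Suppose that the estimate fails. The doubling lemma \cite[Lemma 5.1]{PQS} then gives solutions $(u_k,v_k)$ and points $x_k$ such that $\mathcal M_k\le2\mathcal M_k(x_k)$ on the ball of radius $k/\mathcal M_k(x_k)$ about $x_k$, and this ball lies in the domain. Translate, dilate and multiply by constants so that $x_k=0$ and $\mathcal M_k(0)=u_k(0)=v_k(0)=1$. A subsequence converges in $C^1_{\rm loc}$ to a positive entire solution with constants $c_1,c_2\in[0,1]$, for which $\mathcal M\le2$ and $\mathcal M(0)=1$.

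If $c_1=0$, then $u$ is positive and $p$-harmonic, hence constant. Then $-\Delta_qv=c_2$, and comparison on large balls forces $c_2=0$. So $v$ is constant too, which contradicts $\mathcal M(0)=1$. Thus $c_1>0$, and likewise $c_2>0$. Since $d\ne0$, suitable multiples of $u$ and $v$ solve $(S_\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The estimate follows from Lemma \ref{doubling}. Let $\Omega$ be bounded, convex and $C^1$, with support function $h$, and fix $x_*\in\Omega$. For $|e|=1$ and $h(e)-\varepsilon\le\lambda<h(e)$ consider the caps $\Omega\cap\{x\cdot e>\lambda\}$. The normal to $\partial\Omega$ is continuous. Hence we can choose $0<\varepsilon<\operatorname{dist}(x_*,\partial\Omega)$ so that the reflection $x\mapsto x^\lambda$ in $\{x\cdot e=\lambda\}$ maps each such cap into $\Omega$.

Let $\mathcal C$ be the closed convex cone of nonnegative $f\in C(\overline\Omega)$ such that $f(x)\le f(x^\lambda)$ on all these caps. Every $f\in\mathcal C$ attains its maximum at a distance at least $\varepsilon$ from $\partial\Omega$. Indeed, a maximum point nearest to $x_*$ cannot lie in a cap, since its reflection would be a nearer maximum point.

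Let $G_p$ be the inverse of $-\Delta_p$ with zero boundary values. By the weak comparison principle on the caps, $G_p$ maps $\mathcal C$ into itself. So
$$\mathcal Tf=G_p\bigl((G_q(f^\mu))^\delta\bigr)$$
defines a completely continuous map of $\mathcal C$ into itself, with $\|\mathcal Tf\|_\infty\le C\|f\|_\infty^D$. As $D>1$, its fixed point index on a small ball of $\mathcal C$ is $1$.

Suppose that $f=\mathcal Tf+t$ with $f\ne0$ and a constant $t\ge0$. Then $(f,G_q(f^\mu))$ solves $(S)$ in $\Omega$. The estimate, applied at a maximum point as above, gives $t\le\|f\|_\infty\le C\varepsilon^{-\alpha}$. By homotopy in $t$, the index of $\mathcal T$ on a large ball is $0$. Therefore $\mathcal T$ has a nonzero fixed point, which gives a solution of $(S_\Omega)$.
\end{proof}

\end{document}
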